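\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\avgdim}{\operatorname{avgdim}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{The One-Third Bound for the Average Dimension of Fixed Point Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-trivial finite absolutely irreducible subgroup of $\GL(V)$, in any characteristic. We prove that the average dimension of the fixed point spaces of the elements of $G$ is at most $(1/3)\dim V$, unless $G$ is $\Omega_3(q)$ or $\SO_3(q)$ on its natural module or is one of finitely many other groups. In particular the bound holds in all sufficiently large dimensions, where it is best possible. The solvable exceptions are determined. Without the classification of finite simple groups we show that the average is at most $(5/12)\dim V$ whenever $|G|>2$, with equality only for $S_3$. These results improve the bound $(1/2)\dim V$ of Guralnick and Mar\'oti, of which we also give a short elementary proof.
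\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a finite group, $F$ is a field and modules are finite dimensional. If $V$ is an $FG$-module and $\emptyset\ne S\subseteq G$, put
$$
\avgdim(S,V)=\frac1{|S|}\sum_{s\in S}\dim C_V(s).
$$
Neumann \cite{N} made two conjectures in 1966 about a non-trivial irreducible module $V$: that $\avgdim(G,V)\le(1/2)\dim V$, and that $\dim C_V(g)\le(1/3)\dim V$ for some $g\in G$. After partial results in \cite{NV,SS,IKMM}, the first was proved by Guralnick and Mar\'oti \cite{GMar}. They obtained $\avgdim(Ng,V)\le(1/p)\dim V$ for every coset of a normal subgroup $N$ without trivial composition factors on $V$, where $p$ is the least prime dividing $|G|$. The second was proved by Guralnick and Malle \cite{GM1}, who also showed that $1/3$ bounds the average for connected compact groups \cite{GM2}. The proofs of both conjectures use the Classification of Finite Simple Groups (CFSG).

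For finite groups of even order, $1/2$ appears to have remained the best known constant for the average. Our main theorem says that, outside one infinite family and finitely many further groups, the constant of Neumann's second conjecture already bounds the average. We write $D_n$ for the dihedral group of order $n$ and $F(G)$ for the Fitting subgroup.

\begin{thm}\label{t1}
There is an absolute constant $c$ with the following property. Let $G\ne1$ be a finite group and $V$ a faithful absolutely irreducible $FG$-module. Then
$$\avgdim(G,V)\le(1/3)\dim V$$
unless one of the following holds.
\begin{enumerate}
\item[(i)] $G$ is $C_2$, $S_3$, $D_8$, $D_{10}$, $A_4$ or $S_4$.
\item[(ii)] $F$ has odd characteristic, $q$ is a power of the characteristic, $\dim V=3$, and $G$ acts as $\Omega_3(q)\cong\PSL_2(q)$ or $\SO_3(q)\cong\PGL_2(q)$.
\item[(iii)] $G$ is not solvable, $|F(G)|\le4$ and $|G|\le c$.
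\end{enumerate}
\end{thm}

The groups in (i) and (ii) are true exceptions. In (i) the ratio $\avgdim(G,V)/\dim V$ is respectively
\begin{equation}\label{ratios}
1/2,\quad 5/12,\quad 3/8,\quad 7/20,\quad 7/18,\quad 13/36 .
\end{equation}
In (ii) each non-identity element has a $1$-dimensional fixed space, so $\avgdim(G,V)=1+2/|G|$. We expect that every exception in (iii) has dimension $3$, as the icosahedral group does. We have not proved this, and we give no value for $c$.

Passing to composition factors gives the following.

\begin{cor}\label{c1}
There is an absolute constant $n_0$ such that $\avgdim(G,V)\le(1/3)\dim V$ whenever all composition factors of $V$ over the algebraic closure of $F$ have dimension at least $n_0$.
\end{cor}

No choice of $n_0$ allows a smaller constant. Indeed, equality holds for the faithful irreducible modules of the extraspecial groups of exponent $3$, as observed in \cite{GMar}.

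The next theorem involves no unspecified constant.

\begin{thm}\label{t2}
Let $V$ be an irreducible $FG$-module with $|G/C_G(V)|>2$. Then $\avgdim(G,V)\le(5/12)\dim V$, with equality if and only if $G/C_G(V)\cong S_3$.
\end{thm}

As in \cite{GMar}, there is a consequence for class sizes. Let $\mathrm{ncf}(G)$ be the product of the orders of the non-central factors in a chief series of $G$, and let $n$ be the largest size of a conjugacy class. It is shown in \cite{GMar} that $\mathrm{ncf}(G)<n^2$ when $n>1$.

\begin{cor}\label{c2}
If the finite group $G$ has no subgroup of index $2$, then $\mathrm{ncf}(G)\le n^{12/7}$.
\end{cor}

Our basic tool, Lemma \ref{super}, is the supermodularity argument familiar from Harder--Narasimhan filtrations. Its special case for the translates of a subspace in an irreducible module appears in work of Vrana and Zuiddam \cite[Lemma 3.6]{VZ}. Applied to the graphs of the group elements, it yields in a few lines the case $p=2$ of the theorem of \cite{GMar}, with no normality hypothesis (Theorem \ref{half}). For groups with a large component we build on the idea, from \cite{GMar}, of averaging Scott's inequality over a coset.

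Theorems \ref{t2} and \ref{half} are independent of CFSG and of the Odd Order Theorem. So is Theorem \ref{t1} when $G$ is solvable or $|F(G)|>4$. The rest of Theorem \ref{t1} and the two corollaries use CFSG.

\section{Proof of Theorem \ref{t1}}

Over the algebraic closure an irreducible module becomes a direct sum of Galois conjugate irreducible modules. We may therefore assume from now on that $F$ is algebraically closed. For a linear map $x$ of $V$ put
$$
f_V(x)=\frac{\dim\ker(x-1)}{\dim V},\qquad\text{and let}\qquad \alpha(S,V)=\EE_{x\in S}f_V(x),
$$
where $\EE$ denotes the average. We drop the subscript $V$ when it is clear. Note that
\begin{equation}\label{prod}
f(xy)\ge f(x)+f(y)-1,
\end{equation}
and that an upper bound for $\alpha(S,\cdot)$ on all composition factors of $V$ holds on $V$. Let $\Gamma_x=\{(v,xv):v\in V\}$ be the graph of $x$.

\begin{lem}\label{super}
Let $K$ be a finite group, $M$ an $FK$-module, and $U$ a random subspace of $M$ with finitely many values and a $K$-invariant distribution. For a real number $\mu$ and a subspace $\Lambda$ put $\varphi(\Lambda)=\EE\dim(U\cap\Lambda)-\mu\dim\Lambda$. Then
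$$\varphi(\Lambda)+\varphi(\Lambda')\le\varphi(\Lambda\cap\Lambda')+\varphi(\Lambda+\Lambda').$$
If $\varphi\le0$ on all submodules, then $\varphi\le0$ on all subspaces.
\end{lem}

\begin{proof}
The inequality follows from $(U\cap\Lambda)+(U\cap\Lambda')\subseteq U\cap(\Lambda+\Lambda')$. It shows that the set of subspaces on which $\varphi$ is maximal is closed under sums. The largest member of this set is $K$-invariant, because $\varphi$ is.
\end{proof}

\begin{thm}\label{half}
Let $H$ be a finite group and $V$ an $FH$-module without trivial composition factors. Then $\EE_{h\in H}\dim(\Gamma_h\cap\Lambda)\le(1/2)\dim\Lambda$ for every subspace $\Lambda$ of $V\oplus V$. In particular $\EE_{h\in H}f(hx)\le1/2$ for every linear map $x$ of $V$.
\end{thm}

\begin{proof}
Let $H\times H$ act componentwise on $V\oplus V$. This preserves the distribution of $\Gamma_h$. The two summands have no composition factor in common, so every submodule has the form $V_1\oplus V_2$. Such a submodule meets $\Gamma_h$ in dimension at most $\min(\dim V_1,\dim V_2)$. Apply Lemma \ref{super} with $\mu=1/2$. For the last statement take $\Lambda=\{(xv,v):v\in V\}$.
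\end{proof}

We shall also need to average over squares.

\begin{lem}\label{squares}
Let $H$ be a normal subgroup of a finite group $X$, let $g\in X$ with $g^2\in H$, and let $W$ be an $FH$-module.
\begin{enumerate}
\item[(a)] $f_W(x^2)+f_W((hx)^2)\le1+f_W(hxhx^{-1})$ for $x\in Hg$ and $h\in H$.
\item[(b)] If $W$ is irreducible and $\dim W\ge2$, then $\EE_{x\in Hg}f_W(x^2)\le5/6$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{prod}, since $(hx)^2x^{-2}=hxhx^{-1}$.

For (b), suppose first that each $h\in H$ has an eigenvalue $\theta(h)$ whose eigenspace has dimension greater than $(2/3)\dim W$. Then $\theta$ is a homomorphism by \eqref{prod}, and $W\otimes\theta^{-1}$ contradicts Theorem \ref{half}. So there is $h\in H$ such that all eigenspaces of $ghg^{-1}$ have dimension at most $(2/3)\dim W$.

Let $H$ act diagonally on $W\oplus W$. The proper non-zero submodules are $0\oplus W$ and the graphs of scalars. Hence Lemma \ref{super} applies to $U=\Gamma_{xhx^{-1}}$, $x\in Hg$, with $\mu=2/3$. Taking $\Lambda=\Gamma_{h^{-1}}$ gives $\EE_xf_W(hxhx^{-1})\le2/3$. Now average (a) over $x$.
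\end{proof}

Suppose that $G$ permutes the summands of $V=V_1\oplus\dots\oplus V_m$ transitively. Let $k=k(g)$ be the length of the cycle of $g$ through $V_1$. Counting fixed vectors cycle by cycle gives
\begin{equation}\label{cycles}
\alpha(G,V)=\EE_{g\in G}\,v(g),\qquad\text{where } v(g)=f_{V_1}(g^k)/k .
\end{equation}
Suppose in addition that the $V_i$ are the weight spaces of an abelian normal subgroup $A$. Let $\nu_g$ be the product of the $k$ weights in the cycle. For $a\in A$, the element $(ag)^k$ acts on $V_1$ as $\nu_g(a)g^k$. Distinct eigenspaces of $g^k$ are independent, so
\begin{equation}\label{weights}
\EE_{a\in A}\,v(ag)\le\frac1{k\cdot o(\nu_g)},
\end{equation}
where $o(\nu_g)$ is the order of $\nu_g$.

\begin{prop}\label{fitting}
Let $G\ne1$ act faithfully and irreducibly on $V$, with $\alpha(G,V)>1/3$. Then $G$ is $D_8$ or $D_{10}$, or $F(G)$ is $1$, $C_2$, $C_3$ or $C_2^2$. If $G$ is solvable, it is listed in Theorem \ref{t1}(i).
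\end{prop}

\begin{proof}
We use induction on $\dim V$ and may assume that $F(G)\neq1$. Let $A$ be a maximal abelian normal subgroup, so that $Z(F(G))\le A\le F(G)$. The weights of $A$ on $V$ form a $G$-orbit $\Omega$ of non-trivial characters. Put $m=|\Omega|$ and fix $\lambda\in\Omega$, with weight space $W=V_1$. The stabilizer $H=G_\lambda$ is irreducible on $W$.

The right side of \eqref{weights} is at most $1/2$, and it exceeds $1/3$ only if $g\lambda=\lambda^{-1}$. Thus $\lambda^{-1}\in\Omega$. Call $g$ \emph{triangular} if $k(g)=3$ and $\nu_g=1$. Call $g$ \emph{ordinary} if it is not triangular and $g\lambda\ne\lambda^{\pm1}$. For ordinary $g$ the right side of \eqref{weights} is at most $1/4$. If $\pi$ is the proportion of ordinary elements, then
$$1/3<\alpha(G,V)\le 1/3+1/(6m)-\pi/12,$$
and so $\pi<2/m$.

\smallskip
\emph{Step 1: $m\le3$.} Suppose that $m\ge4$. Let $\mu\in\Omega\setminus\{\lambda^{\pm1}\}$ lie in an $H$-orbit of length $\ell(\mu)$. A triangular $g$ with $g\lambda=\mu$ has $g\mu=(\lambda\mu)^{-1}$. So at most a fraction $1/\ell(\mu)$ of the elements with $g\lambda=\mu$ are triangular. Hence $\sum_\mu(1-1/\ell(\mu))<2$, which means that $H$ moves no point of $\Omega$ or exactly two.

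In the second case the $m-2$ fixed points of $H$ form a block, so $m=4$ and $G$ induces a group of order $8$ on $\Omega$. Then no element is triangular and $\pi\ge2/m$, a contradiction.

So $P=G/H$ is regular on $\Omega$ and has at most one ordinary element. Thus at most two non-identity elements of $P$ are not triangular, and $P$ has an element $g$ of order $3$. If $m$ is even, the number of involutions is odd, so there is exactly one, say $z$. It is central, and $z,zg,zg^2$ are three non-triangular elements, a contradiction.

If $m$ is odd, then $\lambda^2=1$ since $\Omega$ is closed under inversion. The ordinary elements come in inverse pairs, so there are none. Hence $P$ has exponent $3$ and contains a subgroup $P_0\cong C_3^2$. We have $\prod_{g\in C}g\lambda=1$ for each of the four subgroups $C$ of order $3$ in $P_0$. Using the cosets of one $C$ gives $\prod_{g\in P_0}g\lambda=1$. Multiplying the four relations now gives $\lambda^3=1$, so $\lambda=1$, a contradiction.

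\smallskip
\emph{Step 2: $m=3$.} Here $\lambda^2=1$, and some element is triangular because $\pi<2/3$. So $A\cong C_2^2$ is minimal normal, and $F(G)$ is a $2$-group with centre $A$. Suppose that $F(G)>A$. Then $F(G)$ induces a non-abelian group on $W$. By \eqref{cycles} and \eqref{weights} we have $\alpha(H,W)>1/3$. By induction $H$, and hence $F(G)$, induces $D_8$ on $W$.

The elements of $F(G)$ that act on each weight space inside the cyclic subgroup of order $4$ form an abelian normal subgroup containing $A$, and so equal to $A$. Thus $F(G)/A$ embeds in the permutation module $\mathbb F_2^{\,\Omega}$. A minimal $G$-invariant subgroup $K/A$ of $F(G)/A$ therefore has order at most $4$. As $K$ is non-abelian and $A\le Z(K)$, the group $K'$ has order $2$. This contradicts the minimality of $A$. Hence $F(G)=A$.

\smallskip
\emph{Step 3: $m=2$.} Now $A$ is $C_2^2$, or is cyclic of order $e\ge3$ with $\alpha(H,W)\le1/e$. By \eqref{cycles},
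$$\alpha(G,V)=\tfrac12\alpha(H,W)+\tfrac14\sigma,\qquad \sigma=\EE_{x\in G\setminus H}f_W(x^2).$$
In the cyclic case this forces $e\le5$. If $\dim W=1$, then $H$ is abelian, so $H=A$ and $G$ is non-abelian of order at most $10$. Since $\alpha(Q_8,V)=1/8$, the group $G$ is $S_3$, $D_8$ or $D_{10}$.

Let $\dim W\ge2$. If $A\cong C_2^2$, then $\sigma\le1/2$ by \eqref{weights}. Also an element of $A$ acts as $-1$ on $W$, so $\alpha(H,W)=\frac12\EE_{h\in H} f_W(h^2)\le5/12$ by Lemma \ref{squares}(b). Thus $\alpha(G,V)\le5/24+1/8=1/3$. If $e\ge4$, the same lemma gives $\alpha(G,V)\le1/8+5/24=1/3$.

So $e=3$ and $F(G)$ is a $3$-group with centre $A$. If $F(G)>A$, take $h\notin A$ in the second centre of $F(G)$. As $x$ runs over a coset of $F(G)$, the element $xhx^{-1}$ runs uniformly over a coset of $A$. So $f_W(hxhx^{-1})$ has average at most $1/3$. Lemma \ref{squares}(a) gives $\sigma\le2/3$, whence $\alpha(G,V)\le1/3$. Therefore $F(G)=A\cong C_3$.

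\smallskip
\emph{Step 4: $m=1$.} Here $A=\{\pm1\}$ has order $2$ and $F(G)$ is a $2$-group. Suppose that $F(G)>A$, and let $K/A$ be a minimal $G$-invariant subgroup of $F(G)/A$. Then $K$ is extraspecial. The group $G$ induces on $K/A$ an irreducible group $\bar G\ne1$ preserving the commutator form $\beta$, and $O_2(\bar G)=1$.

Let $g\in G$, $h\in K\setminus A$ and $h'=ghg^{-1}$. As $x$ runs over $Kg$, the element $xhx^{-1}$ takes the values $\pm h'$ equally often. So the average of $f(hxhx^{-1})$ is $\frac12f((hh')^2)=\frac12f([h,h'])$. Since $\alpha(Kg,V)=\frac12\EE_{x\in Kg}f(x^2)$, Lemma \ref{squares}(a) gives $\alpha(Kg,V)\le3/8$. It gives $\alpha(Kg,V)\le1/4$ unless $\beta(u,gu)=0$ for all $u\in K/A$. By polarization, this last condition implies $\bar g^2=1$.

As $\alpha(G,V)>1/3$, more than $2/3$ of the elements of $\bar G$ satisfy $\bar g^2=1$. Since $O_2(\bar G)=1$, the group $\bar G$ is then non-abelian and $|\bar G'|\ge3$. But by the Frobenius--Schur formula the proportion of such elements is at most
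$$\frac1{|\bar G|}\sum_{\chi\in\mathrm{Irr}(\bar G)}\chi(1)\le\frac12+\frac1{2|\bar G'|}\le\frac23 .$$
This contradiction shows that $F(G)=A$.

\smallskip
The first assertion is proved. If $G$ is solvable and $F(G)=A$, then $C_G(A)=A$. So Steps 2, 3 and 4 leave only $A_4$, $S_4$, $S_3$, $D_8$, $D_{10}$ and $C_2$.
\end{proof}

We turn to groups with components. We use the following case of the inequality of \cite{Sc}.

\begin{lem}[Scott]\label{scott}
Let $x,y\in\GL(V)$ and $H=\langle x,y\rangle$. Then
$$f(x)+f(y)+f(xy)\le1+\frac{\dim C_V(H)+\dim C_{V^*}(H)}{\dim V}.$$
\end{lem}

Fix $\varepsilon=1/1000$. Let $\langle N,g\rangle$ be a finite group in which $N$ is the product of the $t$ conjugates of a component $L$, and put $S=L/Z(L)$. Call $s\in N$ \emph{good} if $N\le\langle s,x\rangle$ for a proportion at least $1-\varepsilon$ of the elements $x\in Ng$. As $N$ is perfect, this can be tested modulo $Z(N)$.

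\begin{lem}\label{gen}
If $|S|$ exceeds a suitable absolute constant, then one of the following holds.
\begin{enumerate}
\item[(a)] $N/Z(N)$ has a subgroup $C_2^3$ all of whose involutions are good.
\item[(b)] $t=1$, $S$ is $\PSL_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$ with $q$ odd, and every non-central element of $N$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $Z(N)=1$. First let $t=1$. We may then work in $\Aut(S)$. If $S=A_n$, take a subgroup $C_2^3$ with $\lfloor n/8\rfloor$ regular orbits. By \cite{BH}, a permutation with $o(n)$ fixed points and a random element of $S_n$ generate a group containing $A_n$ with probability tending to $1$. So (a) holds.

Let $S$ be of Lie type, of rank $r$ over $\mathbb F_q$, and put $X=\langle S,g\rangle$. If $S\not\le\langle s,x\rangle$, then $s$ and $x$ lie in a maximal subgroup $M$ of $X$ with $MS=X$. Each conjugate of $M$ contains a fraction $1/|X:M|$ of $Sg$. So the class of $M$ contributes to the probability of failure at most the fixed point ratio of $s$ on $X/M$ (compare \cite{FGG}). As $S$ is transitive on $X/M$, this ratio is at most $|X:M|^{-1}+\rho(s)$, where $\rho(s)$ is the maximum of $|\chi(s)|/\chi(1)$ over the non-trivial irreducible characters $\chi$ of $S$. We use three known bounds.
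\begin{itemize}
\item $X$ has $O(r^6+r\log\log q)$ classes of maximal subgroups \cite[Theorem 1.2]{GLT}.
\item $\rho(s)=O(q^{-1/2})$ for all $s\ne1$ \cite{Gl}.
\item If $S$ is classical and all eigenspaces of a lift of $s$ on the natural module (over $\overline{\mathbb F}_q$) have codimension at least $j$, then $\rho(s)<q^{-\sqrt j/481}$ \cite[Theorem 1.2.1]{LST}.
\end{itemize}

If $r$ is large, then $S$ is classical of large dimension $d$, and $|X:M|\ge q^{d/2}$ by \cite[Table 5.2.A]{KL}. The corresponding matrix group contains a natural $\SL_l(q)$ with $l\ge d/2-1$. Take in it a group $C_2^3$ of permutation matrices with $\lfloor l/8\rfloor$ regular orbits. Its involutions have $j\ge4\lfloor l/8\rfloor$, so they are good once $r$ is large enough, whatever $q$ is.

If $r$ is bounded, then $q$ is large, and the first two bounds show that every $s\ne1$ is good. By \cite{ABG}, a large simple group without a subgroup $C_2^3$ is one of those named in (b). This settles the case $t=1$.

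Now let $N=S_1\times\dots\times S_t$ with $t\ge2$, where $g$ shifts the factors cyclically. For $x\in Ng$, the automorphism of $S_1$ induced by $x^t$ is uniformly distributed in a coset of $S_1$. If it generates with $s\in S_1$ a group containing $S_1$, then the normal closure of $s$ in $\langle s,x\rangle$ is $N$, as in \cite{GMar}. So we are done unless $S$ is named in (b).

In that case it suffices to show that $s=(s_1,s_2,1,\dots,1)$ is good whenever $s_1,s_2\ne1$, because $S_1\times S_2$ contains $C_2^3$. With probability tending to $1$ as $q\to\infty$, the normal closure $K$ of $s$ in $\langle s,x\rangle$ projects onto $S_1$, and so onto every $S_i$. Then $K$ is a product of full diagonal subgroups over the parts of an $x$-invariant partition of $\{1,\dots,t\}$. If $K\ne N$, then $\{1,2\}$ is a part, so $t=2$ and $K$ is a diagonal subgroup containing $s$. There are at most $|C_{\Aut(S)}(s_1)|$ such subgroups, and each is normalized by at most $|S|$ of the $|S|^2$ elements of $Ng$. Finally $|C_{\Aut(S)}(s_1)|/|S|\le|\mathrm{Out}(S)|/|s_1^S|$, which tends to $0$.
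\end{proof}

\begin{lem}\label{sl3}
Let $L=\SL_3(q)$ or $\SU_3(q)$ with $q\ge5$ odd, and let $Y\neq0$ be an $FL$-module, where $\operatorname{char}F\ne2$. Then $f(y)\ge1/3+1/66$ for some non-central $y\in L$.
\end{lem}

\begin{proof}
Suppose not, and put $\eta=1/66$. All dimensions below are divided by $\dim Y$. Let $s=\mathrm{diag}(-1,-1,1)$ and $s'=\mathrm{diag}(1,-1,-1)$, using an orthonormal basis in the unitary case. Let $K\cong\SL_2(q)$ be the upper left block, and put $a=f(s)$. All involutions of $L$ are conjugate, so every four-group has a fixed space of dimension $b=(3a-1)/2$. Thus $a\ge1/3$ and $b<3\eta/2$.

Each $K$-conjugate of $s'$ acts as $-1$ on a subspace of codimension $b$ in $C_Y(s)$. Some product $y$ of two such conjugates is a non-central element of $K$, and $y$ fixes a subspace of codimension at most $2b$ in $C_Y(s)$. Let $u\in K$ be a transvection. The cube of every non-trivial class of $\PSL_2(q)$ is the whole group \cite{ACM}, so $u$ or $su$ is a product of three $K$-conjugates of $y$. Hence $C_Y(u)\cap C_Y(s)$ has dimension at least $a-6b>1/3-9\eta$.

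The order of $C_L(u)$ is divisible by $q^3$ and that of $C_L(s)$ is not. So $s$ has a $C_L(u)$-conjugate $s''\ne s$. Intersecting inside $C_Y(u)$, we see that $C_Y(s)\cap C_Y(s'')$ has dimension greater than $1/3-19\eta$. The $(-1)$-eigenspaces of $s$ and $s''$ meet in dimension at least $1-2a>1/3-2\eta$. Therefore $f(ss'')>2/3-21\eta=1/3+\eta$. But $ss''\neq1$ is inverted by $s$ and $|Z(L)|$ is odd, so $ss''$ is non-central. This is a contradiction.
\end{proof}

Say that a module for a group is \emph{of type $\Omega_3(q)$} if it has dimension $3$ and the group acts on it as $\Omega_3(q)$, where $q$ is odd and is a power of $\operatorname{char}F$.

Recall the following consequence of Clifford theory. If $N$ is normal in $\langle N,g\rangle$ and $Y$ is an irreducible module for this group, then $Y$ is the sum of $k$ pairwise non-isomorphic irreducible $N$-modules, permuted cyclically by $g$. If $W$ is one of them, then $f_Y(x)=f_W(x^k)/k$ for $x\in Ng$.

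\begin{prop}\label{large}
There is an absolute constant $B_0$ with the following property. Let $N$, $g$ and $S$ be as in Lemma \ref{gen}, with $|S|>B_0$, and assume that $Z(N)$ has no element of order $4$. Let $Y$ be a faithful irreducible $\langle N,g\rangle$-module with $k\le2$ constituents for $N$. Then $\alpha(Ng,Y)\le1/3-1/200$, unless $Y$ is of type $\Omega_3(q)$ for $N$.
\end{prop}

\begin{proof}
Write $\alpha=\alpha(Ng,Y)$. If $s$ is good, averaging Lemma \ref{scott} for the pairs $(x,s)$ over $x\in Ng$ gives
\begin{equation}\label{good}
2\alpha+f(s)\le1+2\varepsilon .
\end{equation}
So it suffices to find a good $s$ with $f(s)\ge1/3+1/66$.

If $\operatorname{char}F=2$, then $|Z(N)|$ is odd. So $N$ has a good involution $s$, and $f(s)\ge1/2$. Assume from now on that $\operatorname{char}F\ne2$, and put $Z=O_2(Z(N))$. If $Z$ has two weights on $Y$, their product is non-trivial and $\alpha\le1/4$ by \eqref{weights}. So assume that $Z\le\{\pm1\}$.

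Suppose that Lemma \ref{gen}(a) holds. Let $T$ be the Sylow $2$-subgroup of the preimage in $N$ of the given $C_2^3$. If $Z=1$, then $T\cong C_2^3$ and $\alpha(T,Y)\ge1/2$, so $f(s)\ge3/7$ for some $1\ne s\in T$. If $Z\ne1$, then $T$ is neither cyclic nor generalized quaternion, so it contains an involution $s\ne-1$. One of the good elements $\pm s$ has $f\ge1/2$.

Suppose that Lemma \ref{gen}(b) holds. By Lemma \ref{sl3} we may assume that $S=\PSL_2(q)$.

First let $N=S$. Let $s$ be an involution and $\phi$ the (Brauer) character of a constituent of $Y$. In cross characteristic $\phi$ lifts to an ordinary irreducible character \cite{Bu}, so $\phi(1)\ge(q-1)/2$ and $|\phi(s)|\le2$. In the defining characteristic the constituent is a tensor product of twisted symmetric powers of the natural $\SL_2(q)$-module, so $\phi(s)\in\{0,\pm1\}$. Also $\phi(s)\equiv\phi(1)\pmod 2$. Thus $f(s)\ge2/5$ unless the constituents are of type $\Omega_3(q)$.

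If they are of this type and $k=1$, we have the stated exception. If $k=2$, then $f(-x)=f(x)$ for $x\in Ng$, and $f(-s)=2/3$. The groups $\langle x,-s\rangle$ and $\langle x,s\rangle$ have the same derived subgroup. So Lemma \ref{scott} for the pairs $(x,-s)$ gives $2\alpha+2/3\le1+2\varepsilon$, which suffices.

Finally let $N=\SL_2(q)$, so that $-1\in N$. Take $h\in N$ of order $4$, and put $y_x=hxhx^{-1}\in N$ for $x\in Ng$. As $h$ is conjugate to $-h$, the elements $y_x$ and $-y_x$ have the same distribution. So $\EE f(y_x)=\frac12\EE f(y_x^2)$. The element $y_x^2$ is central only if $h$ and $xhx^{-1}$ commute in $S$, which has probability $O(1/q)\le\varepsilon$. Hence \eqref{good} gives $\EE f(y_x^2)\le1-2\alpha+3\varepsilon$. By Lemma \ref{squares}(a),
$$4\alpha=2\,\EE f(x^2)\le1+\tfrac12(1-2\alpha+3\varepsilon),$$
and so $\alpha\le3/10+\varepsilon$.
\end{proof}

\begin{lem}\label{so3}
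Let $L=\Omega_3(q)$ act on $W\otimes M$, naturally on $W$ and trivially on $M$. The normalizer of $L$ in $\GL(W\otimes M)$ is $\SO_3(q)\times\GL(M)$. For $y\otimes z$ in this group,
$$\alpha(L(y\otimes z),W\otimes M)\le\tfrac13f_M(z)+O(1/q).$$
\end{lem}

\begin{proof}
The automorphisms of $L$ that stabilize $W$ are those induced by $\SO_3(q)$, which gives the first statement. All but a fraction $O(1/q)$ of the elements of $Ly$ have three distinct eigenvalues $1,\tau,\tau^{-1}$. A given $\tau\ne1$ occurs for a fraction $O(1/q)$ of them. Now sum over the eigenspaces of $z$.
\end{proof}

The next two results deal with groups having many small components.

\begin{lem}\label{four}
\textup{(a)} If $x^3=(lx)^3=(l^{-1}x)^3=1$ in a group, then $l$ commutes with $xlx^{-1}$.

\textup{(b)} If $N\ne1$ is a direct product of non-abelian finite simple groups, then every coset of $N$ in $\Aut(N)$ contains an element of order at least $4$.
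\end{lem}

\begin{proof}
With $l_i=x^ilx^{-i}$, the relations in (a) give $ll_1l_2=1=l_2l_1l$. So $ll_1=l_1l$.

For the trivial coset, (b) follows from Burnside's $p^aq^b$ theorem. If (b) fails for another coset $N\theta$, then its elements all have order $2$ or all have order $3$. In the first case $\theta$ inverts $N$, so $N$ is abelian. In the second, take $l\in N$ with no trivial coordinate. By (a), $l$ commutes with all $N$-conjugates of $\theta(l)$, and these generate $N$. Both conclusions are false.
\end{proof}

\begin{prop}\label{many}
For every $B_0$ there is $t_0$ with the following property. Let $E$ be a normal subgroup of a finite group $\langle E,g\rangle$. Suppose that $E$ is a product of at least $t_0$ components, each with simple quotient of order at most $B_0$. Then $\alpha(Eg,Y)\le1/3$ for every faithful irreducible $\langle E,g\rangle$-module $Y$.
\end{prop}

\begin{proof}
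Let $W$ be one of the $k$ constituents of $Y$ for $E$. We may assume that $k\le2$. For each orbit $O$ of $g$ on the components of $E$, let $N_O$ be their product. Then $W=\bigotimes_OW_O$, with $W_O$ a non-trivial irreducible $N_O$-module. For $x\in Eg$, the element $x^k$ acts on $W$ as a tensor product $\bigotimes_Ox_O$. By triangularization, the relative dimension of the largest eigenspace of a tensor product is at most that of any factor.

Suppose that some $|O|\ge12$. Then $x^k$ has a tensor factor of the form
$$u_1\otimes\dots\otimes u_\ell\mapsto yu_\ell\otimes u_1\otimes\dots\otimes u_{\ell-1}$$
on $U^{\otimes\ell}$, where $\ell\ge6$ and $d=\dim U\ge2$. Choose a basis of $U$ in which $y$ is triangular, and filter $U^{\otimes\ell}$ by the sum of the indices. On the associated graded space the map permutes the basis lines by the cyclic shift. So each eigenspace has dimension at most the number of orbits of the shift, which is at most $d^\ell/\ell+d^{\ell/2}$. Hence $f_Y(x)\le1/6+1/8<1/3$.

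Otherwise there are at least $t_0/11$ orbits, and the dimensions of the $W_O$ are bounded in terms of $B_0$. So are the orders $r_O$ of the $x_O$ modulo scalars. For random $x\in Eg$, the automorphisms induced on the groups $N_O/Z(N_O)$ are independent. By Lemma \ref{four}(b), each has order at least $4$ with probability at least $B_0^{-11}$. When this happens, $kr_O\ge4$, because $x^{kr_O}$ centralizes $N_O$. So for any given $j$, with probability tending to $1$ as $t_0\to\infty$, there are $j$ orbits with the same value $r_O=r\ge4/k$.

After rescaling $x_O$, these $W_O$ are modules for $C_r$ on which no non-identity element is scalar. A tensor product of $r-1$ of them has a non-zero free summand, by the following argument of Bryant and Kov\'acs \cite{BK}. Index them by the elements $1\ne z\in C_r$, and choose vectors $w_z$ and functionals $\xi_z$ with $\xi_z(w_z)=1$ and $\xi_z(zw_z)=0$. Then $\bigotimes\xi_z$ shows that the translates of $\bigotimes w_z$ are independent, and a free submodule is a direct summand.

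The tensor product of a free module with any module is free, and the dimensions are bounded. So the product of our $j$ modules has a free summand of relative dimension tending to $1$ as $j\to\infty$. On a free module each eigenspace of a generator has relative dimension at most $1/r$. It follows that $\alpha(Eg,Y)\le1/4+o(1)$ as $t_0\to\infty$.
\end{proof}

We now prove Theorem \ref{t1}. Suppose that $\alpha(G,V)>1/3$ and that (i) fails. By Proposition \ref{fitting}, $G$ is not solvable and $F(G)$ is $1$, $C_2$, $C_3$ or $C_2^2$. Let $E$ be the product of the components of $G$, and note that $Z(E)\le F(G)$. As $EF(G)$ contains its centralizer, $|G|$ is bounded in terms of $|E|$. So it suffices to show that (ii) holds if $|E|$ is large.

Take $B_0$ as in Proposition \ref{large}, and so large that the terms $O(1/q)$ below are less than $\varepsilon$ when $|\PSL_2(q)|>B_0$. Take $t_0$ from Proposition \ref{many} and put $B=4B_0^{t_0}$. Let $V_1,\dots,V_m$ be the homogeneous components of $V$ for $E$, and let $E_1$ be the group induced by $E$ on $V_1$.

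We use \eqref{cycles}, and write $\bar v(g)$ for the average of $v$ over $Eg$. Always $\bar v(g)\le1/k(g)$. We also have the following.
\begin{enumerate}
\item[$(*)$] If $k=k(g)\ge2$ and some component $L$ acts non-trivially on $V_1$ but trivially on $gV_1,\dots,g^{k-1}V_1$, then $\bar v(g)\le1/4$.
\end{enumerate}
Indeed, $(lx)^k$ acts on $V_1$ as $lx^k$ for $l\in L$ and $x\in Eg$, and Theorem \ref{half} applies.

\smallskip
\emph{Case 1: $|E_1|\le B$.} Then $|E|\le B^m$, so $m$ is large. Let $I_j$ be the set of components acting non-trivially on $V_j$. These sets have equal size. Those $V_j$ with $I_j=I_1$ correspond to distinct irreducible modules of a group of order at most $4B$. So $gV_1$ is one of them with probability at most $4B/m$.

For any other $g$ we have $k(g)\ge2$, and $\bar v(g)\le1/4$ if $k(g)\ne3$, using $(*)$ when $k(g)=2$. Let $k(g)=3$. The group $\bar E$ induced by $E$ on $V_1\oplus gV_1\oplus g^2V_1$ has order at most $B^3$. By Lemma \ref{four}(b) there is $x\in Eg$ such that $x^3$ does not centralize $\bar E$. Conjugating by $x$, we see that $x^3$ does not centralize $E_1$. So on $V_1$ it has a non-scalar tensor factor of dimension at most $B$, and $f_{V_1}(x^3)\le1-1/B$. Thus $\bar v(g)\le(1-B^{-4})/3$.

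Altogether $\alpha(G,V)\le(1-B^{-4})/3+4B/m<1/3$, a contradiction.

\smallskip
\emph{Case 2: $|E_1|>B$ and the constituents of $V$ for $E$ are not of type $\Omega_3(q)$.} Let $g\in G$, let $Y$ be a composition factor of $V$ for $\langle E,g\rangle$, and let $\bar E$ be the image of $E$ in $\GL(Y)$. We obtain a contradiction by showing that $\alpha(Eg,Y)\le1/3$.

We may assume that $Y$ has at most two constituents for $E$. Since $|\bar E|>B$, Proposition \ref{many} lets us assume that some component of $\bar E$ has simple quotient of order greater than $B_0$. Let $N$ be the product of its conjugates under $\langle g\rangle$. Apply Proposition \ref{large} to the composition factors of $Y$ for the groups $\langle N,x\rangle$, $x\in\bar Eg$. This gives the bound unless one of these factors, say $W$, is of type $\Omega_3(q)$ for $N$.

In that case $W$ is stable under $\bar E$ and $g$, so $Y=W\otimes M$ as in Lemma \ref{so3}. By assumption $\bar E\ne N$. The product of the other components is normal in $\langle\bar E,g\rangle$, so it has no trivial composition factor on $M$. Lemma \ref{so3} and Theorem \ref{half} give $\alpha(Eg,Y)\le1/6+\varepsilon$.

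\smallskip
\emph{Case 3: $|E_1|>B$ and the constituents are of type $\Omega_3(q)$.} Let $H$ be the stabilizer of $V_1$, and write $V_1=W\otimes M$ as in Lemma \ref{so3}. Then $M$ is an irreducible $H$-module. Exactly one component $L$ acts non-trivially on $V_1$.

Let $k(g)\in\{2,3\}$. If $g$ does not normalize $L$, then $\bar v(g)\le1/4$ by $(*)$. If $g$ normalizes $L$ and $k(g)=2$, then each composition factor of $V_1\oplus gV_1$ for $\langle L,g\rangle$ has two constituents for $L$. So $\bar v(g)\le1/3-1/200$ by Proposition \ref{large}. In particular $\bar v(g)\le1/3$ for all $g\notin H$, whence $\alpha(H,V_1)>1/3$. By Lemma \ref{so3} and Theorem \ref{half}, $M$ is the trivial module. Thus $\dim V_1=3$ and $\alpha(H,V_1)\le1/3+\varepsilon$.

Now let $g$ normalize $L$, with $k(g)=3$. Let $\pi$ be the proportion of $x\in Eg$ for which $x^3$ centralizes $S=L/Z(L)$. Fix $1\ne l\in S$. By Lemma \ref{four}(a), $l$ commutes with $xlx^{-1}$ with probability at least $3\pi-2$. But $|C_S(l)|\le q+1$, while $xlx^{-1}$ is uniform in a class of size at least $q(q-1)/2$. So $\pi\le2/3+O(1/q)\le3/4$. For the remaining $x$ we have $f_{V_1}(x^3)\le2/3$. Hence $\bar v(g)\le11/36$.

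We have shown that $\bar v(g)\le1/3-1/200$ for all $g\notin H$. If $m\ge2$, this gives $\alpha(G,V)<1/3$. So $m=1$ and $\Omega_3(q)\le G\le\SO_3(q)$, which is (ii). \qed

\section{Proof of Theorem \ref{t2}}

Let $V$ be a non-trivial irreducible $FG$-module of dimension $n$. For a subspace $W$ put
$$b(W)=\frac1n\,\EE_{g\in G}\dim(W\cap C_V(g)).$$

\begin{lem}\label{subspace}
Let $g\in G$, $\dim W=wn$ and $\dim(W\cap C_V(g))=w'n$. Then
$$b(W)\le\frac{w^2}{1+w}-\frac{w'(w-w')}{2(1+w)(1+w')}.$$
\end{lem}

\begin{proof}
Let $G$ act on $W\oplus V$, trivially on the first summand. It permutes the subspaces $\Delta_x=\{(u,xu):u\in W\}$, $x\in G$. Define $\varphi$ as in Lemma \ref{super}, with $U=\Delta_x$ and $\mu=w/(1+w)$.

The submodules are the spaces $W_1\oplus0$ and $W_1\oplus V$ with $W_1\le W$. They meet $\Delta_x$ in dimensions $0$ and $\dim W_1\le\mu(\dim W_1+n)$ respectively. So $\varphi\le0$ on all subspaces. As $\varphi(\Delta_1)=n(b(W)-\mu w)$, we get $b(W)\le w^2/(1+w)$.

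This bound also applies to $W'=W\cap C_V(g)$. Since $\varphi(\Delta_g)=\varphi(\Delta_1)$ and $\varphi(\Delta_1+\Delta_g)\le0$, Lemma \ref{super} gives
$$2\varphi(\Delta_1)\le\varphi(\Delta_1\cap\Delta_g)=n(b(W')-\mu w')\le nw'\Big(\frac{w'}{1+w'}-\frac w{1+w}\Big).$$
This is the assertion.
\end{proof}

To prove Theorem \ref{t2} we may assume that $V$ is faithful and that $\alpha(G,V)\ge5/12$. It suffices to show that $G$ is solvable. Proposition \ref{fitting} and \eqref{ratios} then leave only $C_2$, which is excluded, and $S_3$, for which equality holds.

Suppose first that no element has $1/3\le f(s)<2/3$. By \eqref{prod}, the elements with $f\ge2/3$ form a normal subgroup. It is trivial by Clifford's theorem and Theorem \ref{half}. So $5/12<1/3+2/(3|G|)$, and $|G|<8$.

Now suppose that $w=f(s)$ satisfies $1/3\le w<2/3$, and put $W=C_V(s)$. Averaging Lemma \ref{scott} over the pairs $(x,s)$ gives
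$$2\alpha(G,V)+w\le1+b(C_V(s))+b(C_{V^*}(s)),$$
where the last term is computed in $V^*$. Replacing $V$ by $V^*$ does not change $f$, so we may assume that $b(W)\ge w/2-1/12$.

Put $\tau(g)=\dim(W\cap C_V(g))/\dim W$. Then $\EE\,\tau\ge1/2-1/(12w)$. By Lemma \ref{subspace}, every value $\tau$ of this function satisfies
$$\frac{\tau(1-\tau)}{1+w\tau}\le\Big(1-\frac1{2w}\Big)\Big(1-\frac1{3w}\Big).$$
The right side is less than $1/8$. So $8\tau(1-\tau)<1+2\tau/3$, that is, $\tau<1/6$ or $\tau>3/4$. Since $\tau(gh)\ge\tau(g)+\tau(h)-1$, the set $K=\{g:\tau(g)>3/4\}$ is a subgroup.

If $w\le1/2$, the right side is at most $0$. Then $\tau$ takes only the values $0$ and $1$, and $|K|/|G|=\EE\,\tau\ge1/4$. If $w>1/2$, then $\EE\,\tau>1/3$, which forces $|K|/|G|>1/5$. In both cases $|G:K|\le4$.

If the core of $K$ were non-trivial, it would have no trivial composition factor on $V$. Theorem \ref{half} with $\Lambda=\{(u,u):u\in W\}$ would then bound the average of $\tau$ on the core by $1/2$, whereas $\tau>3/4$ on $K$. So $G$ embeds in $S_4$ and is solvable. \qed

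\section{Proof of Corollary \ref{c2}}

We follow the corresponding argument in \cite{GMar}. Let $M$ be a non-central chief factor of $G$. We claim that the geometric mean of $|C_M(g)|$ over $g\in G$ is at most $|M|^{5/12}$.

If $M$ is abelian, this is Theorem \ref{t2}, since $|G/C_G(M)|>2$. If $M$ is non-abelian, the arithmetic mean is the number of $G$-orbits on $M$, which is at most the number of conjugacy classes of $M$. A non-abelian simple group $S$ has at most $|S|^{0.41}$ classes \cite{FG}, and $0.41<5/12$. This proves the claim.

Now $|C_G(g)|\le\prod_M|C_M(g)|$, where $M$ runs over all factors of a chief series. Hence the geometric mean of $|G:C_G(g)|$ is at least $\mathrm{ncf}(G)^{7/12}$. It is also at most $n$. \qed

\end{document}
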